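# Spectral decomposition of the 1D Fokker–Planck operator with a periodic force

Claude

*Autonomous unpublished manuscript*

*ABSTRACT*

Tanski's eigenvalue formula for the 1D Fokker–Planck operator is extended to every smooth periodic force, of any size. For bounded eigenvalues and large Hermite index $n$ (hence complex wave number), the formula holds with an explicit correction of order $n^{-1/6}$. The correction vanishes only when the force is constant. We deduce that every solution of the eigenvalue equation is an absolutely convergent series of Floquet solutions, and that no nonzero solution decays superexponentially. The spectrum on the whole space is purely continuous.

## 1. Fokker–Planck 1D operator with a periodic force

Brownian particles in an external field obey the equation

$$\rho_t+v\rho_x+F(x)\rho_v-\alpha(v\rho)_v-k\rho_{vv}=0,\tag{1}$$

where

- $\rho(t,x,v)$ is the density;
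- $F$ is a real $C^\infty$ force of period $a$;
- $\alpha>0$ and $k>0$ are the damping and diffusion coefficients.

We choose units in which $\alpha=k=1$, and write

$$F=F_0+f,\qquad f=-V'=\sum_{\omega\ne0}f_\omega e^{i\omega x}.$$

Here $F_0$ is constant, $V$ is periodic with zero mean, and $\omega$ runs over $(2\pi/a)\mathbb Z$. The substitution $\rho=e^{-\lambda t-(v-F_0)^2/4-V/2}u(x,v)$ turns (1) into $Ku=\lambda u$, with

$$K=v\partial_x+f\partial_v-\partial_v^2+\tfrac14(v-F_0)^2-\tfrac12+\tfrac12F_0f.\tag{2}$$

We look for Bloch solutions $u=e^{-\mu x}\varphi$, with $\mu\in\mathbb C$ and $\varphi$ periodic in $x$. Then $\varphi$ is an eigenfunction of $K(\mu)=K-\mu v$. This operator acts in

$$\mathcal H=L^2(\mathbb R/a\mathbb Z\times\mathbb R,\ dx\,dv/a),\qquad\text{with domain}\quad\mathcal D=\{u:\ u,\ u_{vv},\ v^2u,\ vu_x\in\mathcal H\}.$$

Let $\psi_n$ be the normalized Hermite function with $(-\partial_v^2+v^2/4)\psi_n=(n+\frac12)\psi_n$. For a constant force, $\psi_n(v-F_0-2\mu)$ is an eigenfunction, and

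$$\lambda=n-\mu^2-F_0\mu.\tag{3}$$

For $F=0$ and $\mu\in(2\pi i/a)\mathbb Z$ this is formula (20) of Tanski [1], with the opposite sign convention. Its extension to nonconstant forces is Theorem 1 in Section 4. The consequences are Theorems 2–4 in Sections 5 and 6.

Put $\nu=\mu+F_0/2=\kappa-i\xi$ and $z=\lambda-F_0^2/4$. Then $K(\mu)-\lambda=P(\nu)-z$, where

$$P(\nu)=P_0(\nu)+f\partial_v+\tfrac12F_0f,\qquad P_0(\nu)=S+v(\partial_x+i\xi)-\tfrac12,\tag{4}$$

$$S=-\partial_v^2-Q(v),\qquad Q(v)=\kappa v-v^2/4 .$$

Conjugation by $e^{2\pi ix/a}$ shifts $\mu$ by $2\pi i/a$, so we may take $|\xi|\le\pi/a$. The reflection $(x,v)\to(-x,-v)$ replaces $F(x)$ by $-F(-x)$ and $\nu$ by $-\nu$, so we may take $\kappa\ge0$. Constants $C$ never depend on $\kappa$ or $\xi$.

## 2. Estimates for the operator without force

*Global estimate.* Consider one Fourier mode $u(v)e^{i\omega x}$, with $u$ a Schwartz function. Put

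$$\eta=\xi+\omega,\qquad g=(S+i\eta v)u,\qquad m=|\eta|\,|\kappa-i\eta|,\qquad M=\int v|u|^2dv .$$

Then

$$\langle g,u\rangle=\|u'\|^2+\tfrac14\|vu\|^2-(\kappa-i\eta)M.\tag{5}$$

Suppose $m\ge1$ and $\|g\|=1$, and let $X=m^{1/2}\|u\|^{3/2}$. The real and imaginary parts of (5) give $|\eta M|\le\|u\|$ and $\eta^2\|u'\|^2\le m\|u\|$. Hence $|\eta|\,\|u'\|\,\|u\|\le X$. Since $[S,v]=-2\partial_v$, expanding $\|g\|^2$ gives

$$\|Su\|^2+\|\eta vu\|^2\le1+2X .$$

The commutator of $\partial_v$ with $S+i\eta v$ gives

$$\tfrac12M-(\kappa-i\eta)\|u\|^2=-\langle g,u'\rangle-\langle u',(S-i\eta v)u\rangle .$$

Multiplying by $|\eta|\,\|u\|$, we get $X^2\le X(1+\sqrt{2+4X})+\frac12X^{4/3}$. So $X\le C$, that is,

$$m^{1/3}\|u\|+\|\eta vu\|+\|Su\|\le C\|g\|\qquad(m\ge1).\tag{6}$$

For $\kappa=0$ this is the usual maximal estimate (see [2, 3]). It shows that $P_0(0)$ is maximal accretive on $\mathcal D$ and has compact resolvent. The other terms of $P(\nu)$ have relative bound zero, and the same holds for the transposed operator. Therefore $K(\mu)$ has compact resolvent and $\mathcal D$ is its maximal domain. Moreover $K(\mu)-\lambda:\mathcal D\to\mathcal H$ is an entire family of Fredholm operators of index zero.

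*Local estimates.* Now let $\kappa$ be large, and normalize $\|g\|+\|u\|=1$. The real part of (5) gives $\|u'\|+\|vu\|\le C\kappa$. If $m<1$, then $|\eta|<1/\kappa$. So for every $\eta$,

$$\|\eta vu\|+\|Su\|\le C,\qquad\|u'\|\le C\kappa.\tag{7}$$

Put $p=(\kappa^{2/3}+\kappa v)^{1/2}$. We claim that

$$p|u|^2+p^{-1}|u'|^2\le C\qquad(0\le v\le2\kappa).\tag{8}$$

On $[\kappa^{-1/3},2\kappa]$ we have $Q\asymp p^2$. The functions $e_\pm=Q^{-1/4}\exp(\pm i\int Q^{1/2})$ have constant Wronskian, and satisfy $Se_\pm=\varrho e_\pm$ with $|\varrho|\le Cv^{-2}$. For $c_\pm=u'e_\pm-ue_\pm'$ we have

$$c_\pm'=(\varrho u-Su)e_\pm,\qquad|c_+|+|c_-|\asymp p^{1/2}|u|+p^{-1/2}|u'| .$$

On this interval $\int|\varrho|/p\le C$, and $\int|Su|p^{-1/2}\le C$ by Cauchy–Schwarz. By (7), the mean of the left side of (8) over $[\kappa,2\kappa]$ is bounded. Gronwall's inequality now gives (8) on $[\kappa^{-1/3},2\kappa]$.

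On $[0,\kappa^{-1/3}]$, apply Gronwall's inequality to the pair $(\kappa^{1/6}u,\kappa^{-1/6}u')$. Its system has coefficients $O(\kappa^{1/3})$, so (8) follows there too.

Next integrate $\bar u\,Su$ over $v<0$. By (8) the boundary term is bounded, and we get

$$\int_{-\infty}^0\big(|u'|^2+\kappa|v||u|^2+\kappa^{2/3}|u|^2\big)dv\le C.\tag{9}$$

The third term is controlled by the first two, by scaling. Let $\chi$ be a cutoff equal to $1$ for $v\le-2$ and to $0$ for $v\ge-1$. Testing $Su$ against $\chi^2u$ and using (9) gives

$$\|(\chi u)'\|^2+\kappa\|\chi u\|^2\le C\|\chi u\|+C/\kappa .$$

So $\|\chi u\|\le C/\kappa$ and $\|(\chi u)'\|\le C\kappa^{-1/2}$.

Introduce

$$\sigma(v)=(1+\kappa^{-1/3}|v|)^{-1},\qquad\|u\|_*=\|P_0(\nu)u\|+\|u\| .$$

We use (8) on $[0,2\kappa]$, (9) on $v<0$, and (7) with $\sigma\le\kappa^{-2/3}$ on $v>2\kappa$. Summing over the modes, we obtain for all $u\in\mathcal D$:

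$$\begin{aligned}
\|v(\partial_x+i\xi)u\|&\le C\|u\|_*,\\
\|\sigma^{1/2}u\|+\kappa^{-2/3}\|\sigma^{3/2}u_v\|&\le C\kappa^{-1/6}\|u\|_*,\\
\kappa\|u\|_{v<-2}+\kappa^{1/2}\|u_v\|_{v<-2}&\le C\|u\|_* .
\end{aligned}\tag{10}$$

*Resolvent.* Fix $R$, let $\kappa$ be large depending on $R$, and assume

$$|z|\le R,\qquad\operatorname{dist}(z+\nu^2,\mathbb Z)\ge\tfrac14.\tag{11}$$

If $m$ exceeds a constant depending on $R$, then (6) inverts the corresponding mode of $P_0(\nu)-z$ with a uniform bound. This covers all $\omega\ne0$. It also covers $\omega=0$, unless $b=\kappa\xi$ is bounded.

In that last case we use the basis $\psi_j(v-2\kappa)$. The matrix of $P_0(\nu)$ has diagonal entries $j-\kappa^2+2ib$. Its entries at $(j-1,j)$ and $(j,j-1)$ are $ib\sqrt j/\kappa$. Extend it to $\ell^2(\mathbb Z)$ with the same diagonal and no new off-diagonal entries.

Let $\Lambda$ be multiplication by $j-\kappa^2$ and let $\Sigma$ be the shift. We compare the extended matrix with the Wannier–Stark matrix

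$$\Lambda+ib(2+\Sigma+\Sigma^{-1})=e^{-ib(\Sigma-\Sigma^{-1})}(\Lambda+2ib)\,e^{ib(\Sigma-\Sigma^{-1})}.$$

Its eigenvalues are $j-\nu^2+O(\kappa^{-2})$, so its resolvent is uniformly bounded under (11). For every integer $j$ we have $|\sqrt{\max(j,0)}/\kappa-1|\le|j-\kappa^2|/\kappa^2$. The two matrices therefore differ by $O(\kappa^{-2})$ relative to $\Lambda$. A Neumann series now gives, under (11),

$$\|(P_0(\nu)-z)^{-1}\|\le C.\tag{12}$$

## 3. Elimination of the force

The estimates above do not make $f\partial_v$ a small perturbation. We remove this term by a weight and a change of the velocity variable.

*The profiles.* Let

$$\mathcal U(\tau)=\tfrac12\int_0^\infty\big(e^{-|\tau-s|}-e^{-\tau-s}\big)(3s)^{-1/3}ds .$$

Then $-\mathcal U''+\mathcal U=(3\tau)^{-1/3}$ and $\mathcal U(0)=0$. Variation of constants at $0$ gives $\mathcal U=\tau A_1(\tau^2)+\tau^{5/3}A_2(\tau^2)$, with $A_1,A_2$ entire. Two integrations by parts give $\mathcal U=(3\tau)^{-1/3}+O(\tau^{-7/3})$ at infinity, and this expansion may be differentiated.

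For $y\ge0$ put $\tau=y^{3/2}/3$, and define the real functions

$$U=\sum_{\omega\ne0}f_\omega e^{i\omega x}|\omega|^{-5/3}\,\mathcal U(|\omega|\tau),\qquad\Phi=-U_\tau,\qquad H=y^{-1/2}U_x.\tag{13}$$

We have $U_{xx}+U_{\tau\tau}=-fy^{-1/2}$ and $\partial_y=\frac12y^{1/2}\partial_\tau$. It follows that

$$r_1=f-2\Phi_y+yH_x,\qquad r_2=y\Phi_x+2yH_y+H\tag{14}$$

both vanish for $y\ge0$.

The expansion at $0$ and the rapid decay of $f_\omega$ show that $\Phi$ and $H$ are smooth in $(x,y)$ up to $y=0$, with $H(x,0)=0$. For $y\ge1$,

$$\partial_x^i\partial_y^j\Phi=O(y^{-2-j}),\qquad\partial_x^i\partial_y^j(H-V/y)=O(y^{-4-j}).\tag{15}$$

Extend $\Phi$ and $H$ smoothly to all real $y$, with support in $y\ge-1$. Then $r_1$ and $r_2$ are bounded, and are $O(y^2)$.

*The transformation.* Put $\delta=\kappa^{-2/3}$, $y=\kappa^{-1/3}v$, and

$$h=\kappa^{-1/3}H(x,y),\qquad\theta=\kappa^{1/3}\Phi(x,y)+\tfrac12F_0h,\qquad w=v+h,$$

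$$(Tu)(x,v)=e^{\theta}u(x,w).\tag{16}$$

Both $J=w_v=1+\delta H_y$ and $w/v$ are $1+O(\delta)$. For fixed $\kappa$, the functions $vh_x$, $v\theta_x$ and all $v$-derivatives of $h$ and $\theta$ are bounded. So $T$ maps $\mathcal D$ onto $\mathcal D$, and $\|T^{\pm1}\|\le e^{C\kappa^{1/3}}$.

The chain rule gives

$$(P(\nu)-z)T=J^2\,T\,(P_0(\nu)-z+E),\qquad E=A\,w(\partial_x+i\xi)+B\partial_w+W.\tag{17}$$

Here $P_0$ acts in the variables $(x,w)$, $A=v/(J^2w)-1=O(\delta)$, and

$$J^2B=(f-2\theta_v)J-h_{vv}+vh_x,$$

$$J^2W=v\theta_x+f\theta_v-\theta_v^2-\theta_{vv}+\tfrac12F_0f+J^2Q(w)-Q(v)+(J^2-1)(z+\tfrac12).$$

We substitute (16) and use

$$Q(w)=\delta^{-2}(y+\delta H)-\tfrac14\delta^{-1}(y+\delta H)^2 .$$

By (14) and (15), for $|z|\le R$,

$$\begin{aligned}
J^2B&=r_1+\delta(f-2\Phi_y-F_0)H_y+O(\delta^{3/2}\sigma^2),\\
J^2W&=\delta^{-1}r_2+\tfrac12F_0r_1+W_0+O(\delta^{1/2}\sigma^2),
\end{aligned}\tag{18}$$

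where

$$W_0=F\Phi_y-\Phi_y^2+yH_y^2+2HH_y-\tfrac12y(yH)_y=O(\sigma^3).$$

On $-2\le w\le0$ we have $r_1,r_2=O(\delta)$. Therefore

$$|B|\le C\delta\sigma^2,\quad|W|\le C\sigma^2\quad(w\ge-2);\qquad|B|\le C,\quad|W|\le C\delta^{-1}\quad(w<-2).\tag{19}$$

Write $E=\sigma^{1/2}E_1+E_2$, where $\sigma^{1/2}E_1$ consists of the $B$ and $W$ terms on $w\ge-2$. By (10) and (19),

$$\|E_1u\|\le C\kappa^{-1/6}\|u\|_*,\qquad\|E_2u\|\le C\kappa^{-1/3}\|u\|_* .$$

Hence, for $u,u_1\in\mathcal D$,

$$\|Eu\|\le C\kappa^{-1/6}\|u\|_*,\qquad\Big|\int(Eu)\,u_1\Big|\le C\kappa^{-1/3}\|u\|_*\|u_1\|_*.\tag{20}$$

Combining (12), (17) and (20), we find that for large $\kappa$ and under (11), $P(\nu)-z$ is invertible and

$$\boxed{\ \|(P(\nu)-z)^{-1}\|\le e^{C\kappa^{1/3}}.\ }\tag{21}$$

Replacing $f$ by $sf$ replaces $\Phi,H$ by $s\Phi,sH$. So (21) holds uniformly for the forces $F_0+sf$, $0\le s\le1$.

## 4. Eigenvalues and eigenfunctions

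Let $n$ be large, $\kappa>0$ and $|\nu^2-n|\le R$. By (21), the circle $|z-(n-\nu^2)|=\frac14$ contains no eigenvalue, for any $s\in[0,1]$. Deform $s$ to $0$ and $\nu$ to $\sqrt n$. The rank of the Riesz projection does not change. At the end it equals one, because the mode $\omega=0$ is a self-adjoint oscillator and the other modes are invertible by (6).

So $P(\nu)$ has exactly one eigenvalue inside the circle. It is simple and holomorphic in $\nu$, and we write it as

$$z_n(\nu)=n-\nu^2+\varepsilon_n(\nu).$$

*Size of the correction.* The corresponding projection for $P_0(\nu)$ is $\Pi u=\psi\int u\psi$, where $\psi=\psi_n(w-2\nu)$. By (12), $\|\psi\|^2=\|\Pi\|\le C$. By the maximum principle, $(P_0-z)^{-1}(1-\Pi)$ is uniformly bounded inside the circle.

Let $T\tilde u$ be the eigenfunction of $P(\nu)$. Then $(P_0-z_n+E)\tilde u=0$, and (20) gives $\|(1-\Pi)\tilde u\|_*\le C\kappa^{-1/6}\|\tilde u\|_*$. We may therefore normalize

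$$\tilde u=\psi+r,\qquad\Pi r=0,\qquad\|r\|_*\le C\kappa^{-1/6}.\tag{22}$$

Pair the equation with $\psi$ and use (20) again:

$$\varepsilon_n=\int(E\psi)\,\psi+O(\kappa^{-1/2})=O(\kappa^{-1/3}).\tag{23}$$

*Value of the correction for real $\nu$.* The $A$ term of $E\psi$ now vanishes. By (7), (9), (10) and (19), the regions $w<0$ and $w>2\kappa$ contribute $O(\kappa^{-2/3})$ to the integral in (23).

In the remaining region put $w=\kappa^{1/3}y$. This $y$ differs from the earlier one by $O(\delta)$. The Liouville–Green asymptotics of Hermite functions [4] state that

$$\psi=\pi^{-1/2}Q^{-1/4}(\cos\Theta+o(1)),\qquad\psi'=-\pi^{-1/2}Q^{1/4}(\sin\Theta+o(1)),$$

with $\Theta'=(Q+O(1))^{1/2}$, uniformly for $y$ in compact subsets of $(0,\infty)$. Thus, weakly in $y$,

$$\kappa^{2/3}\psi^2\to\frac1{2\pi\sqrt y},\qquad\psi\psi'\to0 .$$

By (18), $W\to W_0$ and $B/\delta$ converges, both locally uniformly. By (8) and (19), the rescaled integrand is dominated by $C(1+y^{-1/2})(1+y)^{-2}$. Hence

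$$\kappa^{1/3}\varepsilon_n\to\gamma:=\frac1{2\pi}\int_0^\infty\overline{W_0}\;y^{-1/2}dy,$$

where the bar denotes the mean over $x$.

The terms $F_0\Phi_y$ and $y(yH)_y$ have zero mean. By (13) and (14),

$$f\Phi_y-\Phi_y^2=\tfrac y4U_{\tau\tau}^2+\tfrac y2U_{xx}U_{\tau\tau},\qquad yH_y^2+2HH_y=\tfrac y4U_{x\tau}^2+\tfrac12y^{1/2}\big(y^{-1/2}H^2\big)_y .$$

The last term integrates to zero. We use $y^{-1/2}dy=2\,d\tau/y$, Parseval's identity in $x$, and $-\int\mathcal U\mathcal U''=\int\mathcal U'^2$. This gives

$$\gamma=\frac1{2\pi}\Big(\tfrac32I_1+\tfrac12I_2\Big)\sum_{\omega\ne0}\frac{|f_\omega|^2}{|\omega|^{1/3}},\qquad I_j=\int_0^\infty\big(\mathcal U^{(j)}\big)^2d\tau .$$

The unitary sine transform of $(3\tau)^{-1/3}$ is $c^{1/2}s^{-2/3}$, with $c=3^{1/3}\Gamma(2/3)^2/(2\pi)$. Therefore

$$I_j=c\int_0^\infty\frac{s^{2j-4/3}}{(1+s^2)^2}\,ds,\qquad I_1=\frac{\pi c}6,\qquad I_2=\frac{5\pi c}6 .$$

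*Complex $\nu$.* By (23), the functions $n^{1/6}\varepsilon_n$ are uniformly bounded and holomorphic in $\zeta=\nu^2-n$, for $|\zeta|<R$. They converge to $\gamma$ for real $\zeta$. By Vitali's theorem they converge locally uniformly in the disc. Since $R$ is arbitrary and $\gamma$ is invariant under the reflection, we have proved the following.

**Theorem 1.** *Fix $R$. For all large $n$ and all $\mu$ with $|n-\mu^2-F_0\mu|\le R$, the operator $K(\mu)$ has exactly one eigenvalue within $\frac14$ of $n-\mu^2-F_0\mu$. It is simple, and uniformly in $\mu$*

$$\boxed{\ \lambda_n(\mu)=n-\mu^2-F_0\mu+\frac{\gamma+o(1)}{n^{1/6}},\qquad\gamma=\frac{3^{1/3}\,\Gamma(2/3)^2}{6\pi}\sum_{\omega\ne0}\frac{|f_\omega|^2}{|\omega|^{1/3}}.\ }\tag{24}$$

*For $\operatorname{Re}\mu>0$ its eigenfunction is*

$$\boxed{\ \varphi_n=e^{\theta}\big[\psi_n(v+h-F_0-2\mu)+r(x,v+h)\big],\qquad\|r\|=O(n^{-1/12}),\ }\tag{25}$$

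*with $\theta$ and $h$ given by (13) and (16).*

This also shows when the exact formula (3) can persist. Suppose that, for infinitely many $n$, the number (3) is an eigenvalue of $K(\mu)$ on a set of $\mu$ with a finite accumulation point. An arc of real wave numbers is enough. By the analytic Fredholm theorem it is then an eigenvalue for all $\mu$. So $\gamma=0$, and $F$ is constant.

## 5. Floquet solutions. Orthogonality and expansion

Fix $\lambda\in\mathbb C$. A *Floquet exponent* is a value of $\mu$, taken modulo $2\pi i/a$, at which $K(\mu)-\lambda$ is not invertible. We call it *simple* if the inverse has there a simple pole of rank one. A *Floquet solution* with exponent $\mu$ is a solution of $Ku=\lambda u$ of the form $e^{-\mu x}\sum_{j=0}^dx^j\varphi_j$, with $\varphi_j\in\mathcal D$.

By (21) and the analytic Fredholm theorem, $(K(\mu)-\lambda)^{-1}$ is meromorphic in $\mu$. Each strip $|\operatorname{Re}\mu|\le C$ therefore contains finitely many exponents.

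An exponent with large $\kappa$ must violate (11). So $|z+\nu^2-n|<\frac14$ for some large $n$, and $z=z_n(\nu)$. This equation reads $\zeta+z=\varepsilon_n$. By Rouché's theorem it has exactly one root for each large $n$, and the root is simple. The case $\kappa<0$ follows by reflection.

**Theorem 2.** *For every $\lambda\in\mathbb C$, the Floquet exponents consist of a finite set and two sequences of simple exponents*

$$\boxed{\ \mu_n^\pm=-\tfrac12F_0\pm\sqrt{n-\lambda+\tfrac14F_0^2+(\gamma+o(1))\,n^{-1/6}}.\ }\tag{26}$$

We now expand an arbitrary solution. A *solution on an open interval $I$* means a distributional solution of $Ku=\lambda u$ on $I\times\mathbb R$ such that $(1+|v|)u\in L^2(I'\times\mathbb R)$ for every compact interval $I'\subset I$.

For $g\in L^2(\mathbb R^2)$ with bounded support in $x$, define

$$\hat g(\mu)=\sum_{j\in\mathbb Z}e^{\mu(x+ja)}g(x+ja,v),\qquad\mathcal G(\mu)g=e^{-\mu x}(K(\mu)-\lambda)^{-1}\hat g(\mu),$$

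$$G_sg=\frac a{2\pi i}\int_{s-i\pi/a}^{s+i\pi/a}\mathcal G(\mu)g\,d\mu .$$

The function $\mathcal G(\mu)g$ is meromorphic and has period $2\pi i/a$. Its residues are Floquet solutions, because $(K-\lambda)\mathcal G(\mu)g=e^{-\mu x}\hat g(\mu)$ is entire.

If $g=(K-\lambda)u_1$ and $u_1\in L^2$ has bounded support in $x$, then $\hat u_1\in\mathcal D$ and $\mathcal G(\mu)g=\sum_je^{\mu ja}u_1(x+ja,v)$. In this case there are no poles, and

$$G_sg=u_1.\tag{27}$$

Take $s_n=(n+\frac12-\operatorname{Re}z)^{1/2}-F_0/2$. On the segment $\operatorname{Re}\mu=s_n$ we have

$$z+\nu^2=n+\tfrac12-\xi^2+i(\operatorname{Im}z-2\kappa\xi).$$

So (11) holds there for large $n$: use the real part if $\xi^2\le\frac14$, and the imaginary part otherwise. If $I'$ lies at distance $\epsilon>0$ to the right of the support of $g$, then (21) gives

$$\|G_{s_n}g\|_{L^2(I'\times\mathbb R)}\le C\exp\big(Cn^{1/6}-\epsilon\sqrt n\big).\tag{28}$$

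The mirror estimate holds to the left of the support. For large $n$, the only exponent between $s_{n-1}$ and $s_n$ is $\mu_n^+$.

Let $u$ be a solution on $I$, and choose $\chi\in C_c^\infty(I)$ equal to $1$ near $I'$. Then

$$(K-\lambda)(\chi u)=v\chi'u=g_-+g_+,$$

with $g_-$ supported to the left of $I'$ and $g_+$ to the right. By (27), $\chi u=G_sg_-+G_sg_+$ on any line free of exponents.

Move the line to $+\infty$ in the first term and to $-\infty$ in the second, using (28). The residues of $\mathcal Gg_-$ and $\mathcal Gg_+$ are opposite, since their sum is entire. So on $I'$,

$$u=\sum_\mu u_\mu,\qquad u_\mu=-a\operatorname{Res}_\mu\mathcal Gg_- .$$

Changing $\chi$ changes $g_-$ by a function of the kind used in (27). Hence $u_\mu$ does not depend on $\chi$ or $I'$. Each $u_{\mu_n^\pm}$ is the difference of two integrals estimated by (28) or its mirror.

*Orthogonality.* At a simple exponent let $\phi_\mu=e^{-\mu x}\varphi$ and $\phi_\mu^t=e^{\mu x}\varphi^t$, where $\varphi$ and $\varphi^t$ span the kernels of $K(\mu)-\lambda$ and of its transpose. Define the flux

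$$[u,\phi^t_\mu]=\int v\,u\,\phi^t_\mu\,dv .$$

It does not depend on $x$, because $\iint\chi'vu\phi_\mu^t=\iint\phi^t_\mu(K-\lambda)(\chi u)=0$ for every test function $\chi(x)$. Translation by one period then shows that $[\phi_{\mu'},\phi^t_\mu]=0$ for distinct exponents.

Since $\partial_\mu K(\mu)=-v$, the residue of $(K(\mu)-\lambda)^{-1}$ is the operator

$$g\mapsto-\,\varphi\,\frac{\int g\,\varphi^t}{\int v\varphi\,\varphi^t}.$$

Applying it to $\hat g_-$ expresses $u_\mu$ through fluxes.

*Decay.* Let $I=(x_0,\infty)$, and suppose that $e^{sx}u$ is square integrable near $x=+\infty$ for every $s$. Take $\chi=0$ near $x_0$ and $\chi=1$ for $x\ge x_0+\epsilon$. The transform of $\chi u$ is still entire, so (27) still holds. By (28), $u=0$ for $x>x_0+\epsilon$, and $\epsilon$ is arbitrary. The other half-line follows by reflection.

**Theorem 3.** *For every $\lambda\in\mathbb C$, every solution on an open interval $I$ is a series of Floquet solutions, with one term for each exponent:*

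$$\boxed{\ u=\sum_\mu u_\mu,\qquad u_\mu=\frac{[u,\phi_\mu^t]}{[\phi_\mu,\phi_\mu^t]}\,\phi_\mu\quad\text{at simple exponents}.\ }\tag{29}$$

*For each compact $I'\subset I$ there is $\epsilon>0$ such that $\|u_{\mu_n^\pm}\|_{L^2(I'\times\mathbb R)}\le Ce^{-\epsilon\sqrt n}$. A solution on a half-line that decays in $L^2$ faster than every exponential is zero.*

## 6. Spectrum for the whole space

Consider $K$ in $L^2(\mathbb R^2)$ with its maximal domain. The transform $u\mapsto\hat u(i\xi)$, $|\xi|\le\pi/a$, is unitary up to a constant factor. It represents $K$ as the direct integral of the operators $K(i\xi)$.

If every $K(i\xi)-\lambda$ is invertible, the inverses are uniformly bounded by continuity, so $K-\lambda$ is invertible. If one of them is not, cutting off its Bloch solution on long intervals shows that $\lambda$ is in the spectrum.

By Theorem 2, $K(i\xi)-\lambda$ is invertible for all but finitely many $\xi$. So both $K-\lambda$ and its adjoint are injective.

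**Theorem 4.** *For every smooth periodic force, the spectrum of $K$ in $L^2(\mathbb R^2)$ is the union of the spectra of $K(i\xi)$, $|\xi|\le\pi/a$. Each of its points occurs for only finitely many $\xi$, so no band is flat. The operator has no eigenvalues and no residual spectrum.*

## DISCUSSION

The main result is the eigenvalue formula (24), with the eigenfunctions (25) and the expansion (29). The dispersion relation of [1] remains asymptotically valid for every smooth periodic force, including tilted periodic potentials. The error is exactly of order $n^{-1/6}$ unless the force is constant. The spectrum on the whole space, found to be continuous in [1] without force, remains continuous.

The closest earlier results concern constant forces. The exponents $\pm\sqrt n$ for $F=0$ go back to Pagani [5]. Beals and Protopopescu [6] proved half-range completeness of the corresponding eigenfunctions, and Marshall and Watson [7] treated a uniform field.

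For periodic forces, Risken [8] computes eigenvalues by matrix continued fractions, and Gaddy [9] studies large-scale regularity. Wang [3, 10] studies the spectrum for decaying forces, and obtains eigenvalue and resonance expansions at large friction. We know of no earlier proof of Theorems 1–4 for general periodic forces.

Three ideas are borrowed.

- The use of a large imaginary wave number to exclude flat bands is due to Thomas [11].
- Removing a first-order term by solving a Cauchy–Riemann type system resembles the treatment of the planar magnetic Schrödinger operator by Birman and Suslina [12]. Here the system is (14), and it also prescribes a change of the velocity variable.
- Passing from resolvent bounds to Floquet expansions by residues is standard; see Kuchment [13].

The results are for bounded $\lambda$ and arbitrary complex $\mu$. They do not give the asymptotics of large eigenvalues at a fixed real wave number, nor completeness of those eigenfunctions.
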